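\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\FG}{\nabla_{\mathrm{FG}}}
\DeclareMathOperator{\rig}{rig}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ad}{Ad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\begin{document}

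\title[Unfolding of the Frenkel--Gross connection]
{Unfolding of the Frenkel--Gross connection to regular singular connections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{34M35, 34M50, 17B08, 20G41}

\begin{abstract}
We determine the simple groups $G$ for which the irregular singular point of the Frenkel--Gross $G$-connection can be unfolded into regular singular points without changing the index of rigidity. This is possible if and only if $G$ is not of type $D_n$ $(n\geq 7)$, $E_7$ or $E_8$. In particular Oshima's unfolding conjecture, which holds for unramified $G$-connections, does not extend to ramified ones.
\end{abstract}
\maketitle

\section*{Introduction}

Let $G$ be a simple complex algebraic group and let $\nabla_0=d+A(z)\,dz$ be a rational $G$-connection on $\mathbb{P}^1$. An irregular singular point of $\nabla_0$ is called unramified if its exponential factors are Laurent polynomials in a local coordinate, and ramified otherwise. Irregular singular points appear when regular singular points collide. By an unfolding of $\nabla_0$ we mean a family of regular singular connections which tends to $\nabla_0$, keeps the local data at the regular singular points of $\nabla_0$, and has the same index of rigidity as $\nabla_0$. The last condition says that the confluence preserves the number of accessory parameters. It is the essential one, since one can always pull apart the zeros of the denominator of $A(z)$.

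The confluence of the Gauss equation to the Kummer equation is of this kind, and so are the confluences behind the degenerations of the Painlev\'e equations. T.~Oshima conjectured that unfoldings exist for irreducible equations with unramified singularities, and treated the rigid case in \cite{Oshima}. K.~Hiroe proved the conjecture in \cite{Hiroe}, in the setting of unramified connections on a trivial $G$-bundle for any reductive group $G$. A version for wild character varieties is due to K.~Hiroe and D.~Yamakawa \cite{HY}. For vector bundles, M.~Inaba \cite{Inaba} deformed the moduli space of connections of generic ramified type to a moduli space of regular singular connections of the same dimension. These results raise the problem of removing the word ``unramified'' from Hiroe's theorem. As far as we know, this problem has remained open for general $G$.

The basic ramified $G$-connection is the rigid connection
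\[
 \FG=d+(N+z^{-1}E)\frac{dz}{z}
\]
of E.~Frenkel and B.~Gross \cite{FG}, where $N$ is a sum of simple root vectors and $E$ is a lowest root vector. It is the model for the isoclinic connections, whose existence has been settled in \cite{JY} and \cite{KW}. In types $A$, $B$ and $C$ it is a confluent hypergeometric equation, and one can unfold it by the classical hypergeometric equations (see \cite{Katz}).

In this paper we solve the unfolding problem for $\FG$ in all types. Theorem \ref{main} states that an unfolding exists if and only if $G$ is not of type $D_n$ $(n\geq7)$, $E_7$ or $E_8$. So the problem above has a negative answer, even for rigid connections.

The unfoldings are constructed in Section \ref{sec:construction}. Outside type $B$ they are Fuchsian systems with three poles, made from gradients of invariant polynomials along Kostant's family of cyclic elements. The difficulty is to make two residues very degenerate at the same time. We do this by describing the primitive idempotents of Dubrovin's almost dual product on a Weyl chamber (Lemma \ref{cone}), using a maximum argument of the kind introduced by Stieltjes. Type $D_6$ needs a different solution, which is given in the appendix. Rigid regular singular $G_2$-connections were studied in \cite{DR}, and local data of the kind we use occur in physics as free-field fixtures \cite{CD,CDT}.

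Non-existence is proved in Sections \ref{sec:D} and \ref{sec:E}. It is not a purely numerical matter, since Z.~Yun \cite{Yun} constructed rigid local systems with a regular unipotent local monodromy in types $D_{2m}$, $E_7$ and $E_8$. We show that a rigid connection with three regular singular points and rational exponents has no irregular limit, and then exclude all other tuples of conjugacy classes. The count in type $D$ is modelled on C.~Simpson's treatment \cite{Simpson} of products of matrices with one regular class.

\section{Unfoldings and their monodromy}

Let $G$ be simple of adjoint type, with Lie algebra $\g$, rank $r$ and Coxeter number $h$. Fix a Cartan subalgebra $\ft$, with Weyl group $W$, and simple roots $\alpha_1,\dots,\alpha_r$, numbered as in Bourbaki. Let $\g=\bigoplus\g_j$ be the grading by height, defined by the cocharacter $\rho^\vee$.

Let $F$ be an algebraically closed field of characteristic zero. For a differential module $M$ over $F(z)$ and $x\in\mathbb{P}^1(F)$ we put
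\[
 a_x(M)=\Irr_x(M)+\rank M-\dim_F\{\text{formal Laurent horizontal sections at }x\}.
\]
A $G$-connection $\nabla=d+A\,dz$, with $A\in\g\otimes F(z)$, gives a differential module $\nabla^V$ for each representation $V$ of $\g$. We call $x$ a singular point of $\nabla$ if $a_x(\nabla^\g)>0$, so apparent singularities are not counted. The index of rigidity is
\[
 \rig\nabla=2\dim\g-\sum_x a_x(\nabla^\g).
\]
If $F=\C$ and $x$ is regular singular, $a_x(\nabla^\g)$ is the dimension of the conjugacy class of the local monodromy.

Let $K=\bigcup_m\C((t^{1/m}))$. Let $\cO\subset K(z)$ be the ring of the Gauss valuation, whose residue field is $\C(z)$.

\begin{definition}\label{def}
An \emph{unfolding} of a $G$-connection $\nabla_0$ over $\C(z)$ is a connection $\nabla=d+A\,dz$ with $A\in\g\otimes\cO$ and with reduction $\nabla_0$, such that
\begin{enumerate}
\item[(i)] all singular points of $\nabla$ are regular singular,
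\item[(ii)] $\rig\nabla=\rig\nabla_0$,
\item[(iii)] $\nabla$ and $\nabla_0$ are formally isomorphic over $K$ at each regular singular point of $\nabla_0$.
\end{enumerate}
\end{definition}

Take $N\in\g_1$ with all $r$ components non-zero and $0\neq E\in\g_{1-h}$, and define $\FG$ as in the introduction. Different choices are related by a constant gauge transformation and a scaling of $z$. We recall the following facts from \cite{FG}.
\begin{itemize}
\item The point $\infty$ is regular singular, with regular unipotent monodromy.
\item At $0$, the module $\FG^V$ is the sum of a regular singular part and a part of slope $1/h$. The rank of the latter is the number of non-zero eigenvalues of $N+E$ on $V$.
\item $\FG^\g$ has irregularity $r$ and no non-zero formal horizontal section at $0$.
\item In type $D_n$ with $n\geq5$, the differential Galois group is $SO_{2n-1}$.
\end{itemize}
Thus $a_\infty(\FG^\g)=\dim\g-r$, $a_0(\FG^\g)=\dim\g+r$ and $\rig\FG=0$.

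\begin{theorem}\label{main}
The connection $\FG$ has an unfolding if and only if $G$ is not of type $D_n$ $(n\geq7)$, $E_7$ or $E_8$.
\end{theorem}

We begin with general properties of reduction.

\begin{lemma}\label{reduction}
Let $M$ be a differential module over $K(z)$, let $\Lambda\subset M$ be an $\cO$-lattice stable under $\partial=d/dz$, and let $M_0$ be the reduction of $\Lambda$.
\begin{enumerate}
\item If $M$ has a non-zero horizontal section, so does $M_0$. A submodule of $M$ reduces to a submodule of $M_0$ of the same rank.
\item The composition factors of $M_0$ do not depend on $\Lambda$.
\item If $M$ and $M_0$ have at most a regular singularity at $\infty$, then
\[
 \sum_{x\neq\infty}a_x(M)\geq\sum_{x\neq\infty}a_x(M_0).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), scale the section by an element of $K$, or intersect the submodule with $\Lambda$. Assertion (2) is the usual Brauer--Nesbitt argument, because any two lattices are defined over a discrete valuation ring $\cO\cap\C((t^{1/m}))(z)$.

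For (3), let $\mathcal{M}$ be the smallest $K[z]\langle\partial\rangle$-submodule which spans $M$, that is, the minimal extension to $\mathbb{A}^1$. Define $\mathcal{M}_0$ in the same way. By the formula for the rank of the Fourier transform \cite[Chapter V]{Malgrange}, the two sides of (3) are the rank of $\mathcal{M}$ over $K[\partial]$ and the rank of $\mathcal{M}_0$ over $\C[\partial]$.

Every element of $\Lambda$ is carried into $\mathcal{M}$ by a polynomial in $z$ with non-zero reduction. So the image of $\mathcal{M}\cap\Lambda$ spans $M_0$, and hence contains $\mathcal{M}_0$. A non-trivial $K[\partial]$-linear relation among elements of $\mathcal{M}\cap\Lambda$ can be scaled so that it reduces to a non-trivial $\C[\partial]$-linear relation. This proves (3).
\end{proof}

Suppose that $\nabla$ is an unfolding of $\FG$. Fix an isomorphism of abstract fields $K\cong\C$, so that we can speak of the monodromy of $\nabla$. The monodromy group is generated by local monodromies $g_1,\dots,g_k\in G\setminus\{1\}$ at the singular points other than $\infty$. We write $C(g)$ for the conjugacy class of $g$ and $\fz(g)$ for its centralizer in $\g$.

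\begin{proposition}\label{monodromy}
The elements $g_i$ have the following properties.
\begin{enumerate}
\item $\sum_i\dim C(g_i)=\dim\g+r$. In particular $k\geq2$.
\item $\fz(g_1)\cap\dots\cap\fz(g_k)=0$.
\item If $k=2$, the semisimple part of $g_1$ or of $g_2$ has infinite order.
\end{enumerate}
\end{proposition}

\begin{proof}
Assertion (1) follows from Definition \ref{def}, and (2) from Lemma \ref{reduction} (1).

Suppose that (3) fails. Choose an affine coordinate $\zeta$ over $K$ in which the singular points are $0,1,\infty$. Consider all regular singular $G$-connections over $K(\zeta)$ with these singular points, with rational exponents, with index of rigidity $0$, and with no horizontal section of the adjoint module. This class is stable under the automorphisms of $K$.

We claim that its members have only countably many monodromy representations up to conjugacy. There are countably many possible triples of conjugacy classes. For each triple, the product map $C_1\times C_2\times C_3\to G$ is submersive at every point with finite stabilizer, and its fiber has dimension $\dim G$ there. So the orbits in question are open in the fiber over $1$, and are finite in number.

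It follows that $M=\nabla^\g$ descends to $\Qb(\zeta)$. Indeed, $M$ is defined over a finitely generated extension of $\Qb$. This field has uncountably many embeddings into $K$ over $\Qb$ with pairwise algebraically independent images, and they extend to automorphisms of $K$. Two of them, $\sigma$ and $\sigma'$, satisfy $\sigma M\cong\sigma'M$. Specialize the coefficients of $\sigma'M$ to a general $\Qb$-point, keeping those of $\sigma M$ fixed. Then $\sigma M$, and therefore $M$, is isomorphic to a module $M'$ defined over $\Qb(\zeta)$.

We now find a lattice in $M$ with regular singular reduction. If $\zeta$ reduces to a non-constant function of $z$, any basis of $M'$ gives one. Otherwise $\zeta$ reduces to a point $p\in\mathbb{P}^1(\C)$. Put $\pi=\zeta-p$, or $\pi=1/\zeta$ if $p=\infty$. Take a basis of $M'\otimes\C(\zeta)$ in which the connection matrix is $B(\pi)\,d\pi/\pi$, with $B$ regular at $0$. Since $\pi$ lies in the maximal ideal of $\cO$ and $d\pi/\pi=\pm dz/(z-c)$ with $c\in K$, this basis spans a lattice as required. By Lemma \ref{reduction} (2), $\FG^\g$ is regular singular, which is a contradiction.
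\end{proof}

\section{Construction of unfoldings}\label{sec:construction}

In this section we prove the existence part of Theorem \ref{main}.

Let $p_1,\dots,p_r$ be basic invariant polynomials on $\g$, real on $\ft_\R$. Their degrees $d_i$ satisfy $d_r=h$ and $d_i<h$ for $i<r$. Let $P_i\colon\g\to\g$ be the gradient of $p_i$ for the Killing form $\langle\ ,\ \rangle$. Take a regular nilpotent $f\in\g_{-1}$ and $0\neq e\in\g_{h-1}$. We use three results of Kostant \cite{Kostant1,Kostant2}:
\begin{itemize}
\item every element of $f+\bigoplus_{j\geq0}\g_j$ is regular;
\item the $P_i(X)$ form a basis of the centralizer of any regular element $X$;
\item an element of $\g_1\oplus\g_{1-h}$, or of $\g_{-1}\oplus\g_{h-1}$, is regular semisimple if all its $r+1$ components are non-zero, and nilpotent otherwise.
\end{itemize}

For $x\in\ft$ and $c\in\C^r$ with $c_r\neq0$, we set
\[
 X(z)=f+x+ze,\qquad \xi(z)=\sum_{i=1}^r c_iP_i(X(z)).
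\]
Give $x$ weight $1$ and $z$ weight $h$. Then $p_i(X(z))$ is homogeneous of weight $d_i$. After scaling $e$, we therefore have
\[
 p_i(X(z))=p_i(x)\quad(i<r),\qquad p_r(X(z))=p_r(x)+z.
\]

\begin{proposition}\label{pencil}
Suppose that, for some $x$, $c$ and $u\in\C^\times$, the dimensions of the adjoint orbits of $\xi(0)$ and $\xi(u)$ have sum at most $\dim\g+r$. Then $\FG$ has an unfolding.
\end{proposition}

\begin{proof}
The $\g_j$-component of $P_i(X(z))$ is homogeneous of weight $d_i-1+j<2h$. Hence
\[
 \xi(z)=\sum_{j\geq1-h}S_j+z\sum_{j\geq1}N_j\qquad(S_j,N_j\in\g_j),
\]
and $S_{1-h}+N_1=c_rP_r(f+e)$. This is a non-zero element of the centralizer of $f+e$, so it is semisimple and all its components are non-zero. We may therefore take $N=N_1$ and $E=S_{1-h}$. Put
\[
 \xi_t(z)=t^{h-1}\Ad(\rho^\vee(t))\,\xi(z/t^h)=\sum_jt^{j+h-1}S_j+z\sum_jt^{j-1}N_j
\]
and
\[
 \nabla=d+\frac{\xi_t(z)}{z(z-ut^h)}\,dz.
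\]
This is a Fuchsian system with reduction $\FG$. Its residue at $\infty$ is regular nilpotent, so (i) and (iii) of Definition \ref{def} hold.

The other two residues are conjugate to $-\xi(0)/ut$ and $\xi(u)/ut$. None of their eigenvalues on $\g$ is a non-zero integer. So at these two points the number $a_\bullet(\nabla^\g)$ is the dimension of the orbit of the residue. The sum of the two numbers is at most $\dim\g+r$ by assumption, and at least $\dim\g+r$ by Lemma \ref{reduction} (3). This gives (ii).
\end{proof}

To find $x$, $c$ and $u$, we use the following product on $\ft$, defined for regular $x\in\ft$:
\[
 v\star w=\sum_{\alpha>0}\frac{\alpha(v)\alpha(w)}{\alpha(x)}\,\alpha^\vee.
\]

\begin{theorem}[Saito \cite{Saito}, Dubrovin \cite{Dubrovin1,Dubrovin2}]
The matrix $\gamma=(\langle P_i,P_j\rangle)$, as a function of $p_1,\dots,p_r$, has degree one in $p_r$. The matrix $\eta=\partial\gamma/\partial p_r$ has non-zero constant determinant, and $\det\gamma$ is a non-zero multiple of the discriminant $\prod_{\alpha>0}\alpha^2$. The space $\ft/W$ is a Frobenius manifold with unit $\partial/\partial p_r$ and Euler field $\mathcal{E}=x/h$, on which multiplication by $\mathcal{E}$ is $\gamma\eta^{-1}$. At a regular point we have $v\star w=\mathcal{E}^{-1}\cdot v\cdot w$.
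\end{theorem}

Let $\mathcal{C}\subset\ft_\R$ be the open fundamental chamber. For $x\in\mathcal{C}$, the algebra $(\ft_\R,\star)$ is commutative, associative and unital, and the positive definite form $\langle\ ,\ \rangle$ is invariant. So it is isomorphic to $\R^r$. Its primitive idempotents $\varepsilon_1(x),\dots,\varepsilon_r(x)$ are mutually orthogonal. They are real analytic functions on $\mathcal{C}$, which is simply connected. We have
\begin{equation}\label{eigen}
 \mathcal{E}\cdot\varepsilon_k=u_k\varepsilon_k,\qquad \partial/\partial p_r=\sum_k\varepsilon_k/u_k
\end{equation}
with nowhere vanishing analytic functions $u_k$. Define the convex cones
\[
 \mathcal{K}_j=\Big\{s=\sum_i s_i\alpha_i^\vee\ \Big|\ s_i>0\text{ for all }i,\ \ \alpha_j(s)>0,\ \ \alpha_i(s)<0\text{ for }i\neq j\Big\}.
\]

\begin{lemma}\label{cone}
The idempotents can be numbered so that $\varepsilon_j(\mathcal{C})=\mathcal{K}_j$ and so that $u_j$ tends to $0$ at a general point of the wall $\alpha_j=0$.
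\end{lemma}

\begin{proof}
For $0\neq v\in\ft$, the roots which do not vanish on $v$ span $\ft^*$, because their span is $W$-stable. We will use this three times.

First let $s\neq0$ be any idempotent at $x\in\mathcal{C}$, so that
\begin{equation}\label{idem}
 s=\sum_{\alpha>0}\frac{\alpha(s)^2}{\alpha(x)}\,\alpha^\vee.
\end{equation}
The roots whose support contains $\alpha_i$ span $\ft^*$, so all the coefficients $s_i$ are positive.

We claim that $\alpha_i(s)\neq0$ for all $i$. Suppose $\alpha_i(s)=0$, and apply $\alpha_i$ to \eqref{idem}. Pair each positive root $\alpha\neq\alpha_i$ satisfying $\alpha_i(\alpha^\vee)>0$ with its reflection $\alpha'$ in $\alpha_i$. We obtain
\[
 0=\sum\alpha(s)^2\,\alpha_i(\alpha^\vee)\Big(\frac1{\alpha(x)}-\frac1{\alpha'(x)}\Big),
\]
where $0<\alpha'(x)<\alpha(x)$. So all roots not orthogonal to $\alpha_i$ vanish on $s$, which forces $s=0$. This proves the claim. In particular $\alpha_i(\varepsilon_k)$ has constant sign on $\mathcal{C}$.

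Next we determine this sign near a general point $x^0$ of the wall $\alpha_i=0$. The discriminant is a reduced polynomial on $\ft/W$ with constant leading coefficient in $p_r$. Hence the eigenvalues $u_k$ of $\gamma\eta^{-1}$ are distinct at $x^0$. They are therefore canonical coordinates on $\ft/W$ near $x^0$ (see \cite{Dubrovin1}), and $\varepsilon_k=u_k\,\partial/\partial u_k$.

Exactly one of them, say $u_{k(i)}$, vanishes at $x^0$, and it equals $\alpha_i^2$ times a unit. So $\sqrt{u_{k(i)}}$ and the other $u_k$ are coordinates on $\ft$ near $x^0$. The $\varepsilon_k$ thus extend to holomorphic vector fields which are invariant under the reflection in $\alpha_i$. At $x^0$ they satisfy
\[
 \varepsilon_{k(i)}=0,\qquad \alpha_i(\varepsilon_{k(i)})/\alpha_i(x)=1/2,\qquad \varepsilon_k\neq0\quad(k\neq k(i)).
\]

Fix $k\neq k(i)$ and put $s^0=\varepsilon_k(x^0)$. Let $s$ be either $\varepsilon_k$ or $\varepsilon_k+\varepsilon_{k(i)}$. Along $x=x^0+y\alpha_i^\vee$, invariance gives $s=s^0+\sigma y\alpha_i^\vee+O(y^2)$, where $\sigma$ is the value of $\alpha_i(s)/\alpha_i(x)$ at $x^0$. Apply $\alpha_i$ to \eqref{idem} and compare the coefficients of $y$:
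\[
 2\sigma=4\sigma^2+\sum_{\alpha>0,\ \alpha\neq\alpha_i}\alpha_i(\alpha^\vee)\,\alpha(\alpha_i^\vee)
 \Big(2\sigma\frac{\alpha(s^0)}{\alpha(x^0)}-\frac{\alpha(s^0)^2}{\alpha(x^0)^2}\Big).
\]
Since $s^0\neq0$ and $\alpha_i(s^0)=0$, the two roots of this quadratic equation in $\sigma$ have negative product. They are the values of $\sigma$ for our two choices of $s$, and the one for $\varepsilon_k$ is smaller by $1/2$. Hence $\alpha_i(\varepsilon_k)<0$ for $k\neq k(i)$.

On the other hand, $\varepsilon_k$ is a positive combination of simple coroots and $\langle\varepsilon_k,\varepsilon_k\rangle>0$. So $\alpha_i(\varepsilon_k)>0$ for some $i$. Therefore $i\mapsto k(i)$ is a bijection. We renumber so that it is the identity, and then $\varepsilon_j(\mathcal{C})\subset\mathcal{K}_j$.

Conversely, take $s\in\mathcal{K}_j$ and consider
\[
 \Psi_s(x)=\sum_{\alpha>0}\frac{2\alpha(s)^2}{\langle\alpha,\alpha\rangle}\log\alpha(x)-\langle s,x\rangle\qquad(x\in\mathcal{C}).
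\]
Since no simple root vanishes on $s$, this function has negative definite Hessian and tends to $-\infty$ at the walls. Since all $s_i$ are positive, it tends to $-\infty$ at infinity. So it has a unique critical point $x(s)$, which depends continuously on $s$.

The equation for a critical point is \eqref{idem}. Thus $s=\sum_{k\in I}\varepsilon_k(x(s))$ for a subset $I$, and $I$ is constant on the connected set $\mathcal{K}_j$. Taking $s=\varepsilon_j(x)$, we see that $I=\{j\}$.
\end{proof}

Let $h^\vee$ be the dual Coxeter number, and let $O_{\min}$ be the orbit of long root vectors. It has dimension $2h^\vee-2$.

\begin{proposition}\label{criterion}
Suppose that $\alpha_j$ is long and that at least $h^\vee-1-r$ positive roots vanish on some $s\in\mathcal{K}_j$. Then $\FG$ has an unfolding.
\end{proposition}

\begin{proof}
For $x\in\mathcal{C}$, define $c$ by $\varepsilon_j(x)=\sum c_iP_i(x)$. By \eqref{eigen},
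\[
 c_r=\langle\varepsilon_j,\partial/\partial p_r\rangle=\langle\varepsilon_j,\varepsilon_j\rangle/u_j\neq0,\qquad(\gamma-u_j\eta)c=0.
\]
The matrix $\gamma-u_j\eta$ is the value of $\gamma$ at $X(-u_j)$. So $\xi(-u_j)$ lies in the radical of the Killing form on the centralizer of $X(-u_j)$.

If $x$ is close to a general point of the wall $\alpha_j=0$, the semisimple part of the regular element $X(-u_j)$ is conjugate to a general point of that wall. The radical is then spanned by a conjugate of a root vector for $\alpha_j$. Hence $\xi(-u_j)\in\overline{O_{\min}}$ for such $x$, and by analyticity for all $x\in\mathcal{C}$.

Now choose $x$ with $\varepsilon_j(x)=s$. Since $f+x$ is conjugate to $x$, the element $\xi(0)$ is conjugate to $s$. Its orbit has dimension at most $\dim\g-r-2(h^\vee-1-r)$. So Proposition \ref{pencil} applies with $u=-u_j$.
\end{proof}

\begin{proof}[Proof of existence in Theorem \ref{main}]
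In types $A$ and $C$ we have $h^\vee=r+1$. So Proposition \ref{criterion} applies to any point of the non-empty cone $\mathcal{K}_j$ with $\alpha_j$ long.

In five other types it applies to the points in the following table, where a root is written by its coefficients in the simple roots.
\begin{center}\small
\begin{tabular}{c|c|c|l|l|l}
 & $h^\vee-1-r$ & $j$ & $(s_i)$ & $(\alpha_i(s))$ & vanishing roots\\ \hline
$G_2$ & 1 & 2 & $1,3$ & $-1,3$ & 31\\
$D_4$ & 1 & 2 & $1,3,1,1$ & $-1,3,-1,-1$ & 1111\\
$D_5$ & 2 & 3 & $1,3,6,1,2$ & $-1,-1,6,-4,-2$ & 11110, 00111\\
$F_4$ & 4 & 2 & $2,6,3,1$ & $-2,4,-1,-1$ & 1120, 0122, 1242, 1111\\
$E_6$ & 5 & 4 & $1,2,3,6,3,1$ & $-1,-2,-1,4,-1,-1$ & 011110, 101111, 112221,\\
 & & & & & 111100, 010111
\end{tabular}
\end{center}
Type $D_6$ is treated in the appendix.

In type $B_r$ we use a hypergeometric equation. Put $w=1/z$, $\delta=w\,d/dw$ and
\[
 L=\delta^{2r+1}-w(\delta+\tfrac12)\big(1-t^{2r}(\delta+\tfrac12)^{2r}\big).
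\]
This operator is skew-adjoint with respect to $dw/w$, and its leading coefficient is $a=1+t^{2r}w$. So we can write
\[
 a^{-1/2}La^{-1/2}=\delta^{2r+1}+\sum_{i=1}^r(\delta^iv_i\delta^{i-1}+\delta^{i-1}v_i\delta^i),\qquad v_i\in w\,\C[t,w,a^{-1}].
\]
By \cite{DS}, this is the scalar operator of the $\fso_{2r+1}$-connection $\delta+f+\sum v_iq_i$, where $q_i$ is a fixed root vector of height $2r+1-2i$. At $t=0$ we have $v_1=-w/2$ and $v_i=0$ for $i>1$. This is $\FG$, written for the opposite Borel subgroup.

The connection is regular singular, and its residue at $w=0$ is $f$. At $a=0$ its monodromy is the negative of a reflection, whose class has dimension $2r$. The class at $w=\infty$ has dimension at most $\dim\g-r$. Lemma \ref{reduction} (3) now gives condition (ii), as in Proposition \ref{pencil}.
\end{proof}

\section{Non-existence of unfoldings in type $D_n$}\label{sec:D}

\begin{proposition}
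In type $D_n$ with $n\geq7$, the connection $\FG$ has no unfolding.
\end{proposition}

\begin{proof}
For $g\in SO_{2n}$, let $m_1\geq m_2\geq\cdots$ be the lengths of the columns of the Jordan diagrams of $g$, all eigenvalues taken together. Thus $m_1$ is the largest dimension of an eigenspace. Let $o$ be the number of Jordan blocks of odd size with eigenvalue $\pm1$. The formula for centralizers \cite[\S6.1]{CM} reads
\[
 2\dim C(g)=4n^2-2n-\sum m_j^2+o.
\]
The columns for eigenvalues other than $\pm1$ come in equal pairs. The number $o$ is obtained by adding the alternating sums of the columns for $1$ and for $-1$. Hence
\begin{equation}\label{alt}
 o\geq m_1-m_2+m_3-\cdots.
\end{equation}
The eigenspaces for $\pm1$ have even dimension, and $m_1>n$ is possible only for these eigenvalues. With $\rho=2n-m_1$ we obtain
\begin{equation}\label{bounds}
 \dim C(g)\geq\rho(2n-\rho-1)\quad(\rho<n),\qquad \dim C(g)\geq n(\rho-1)\quad(\rho\geq n).
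\end{equation}

Suppose that there is an unfolding, and lift the $g_i$ to $SO_{2n}$. By Proposition \ref{monodromy}, $\sum\dim C(g_i)=2n^2$.

The $g_i$ have no common isotropic eigenvector. Indeed, by Lemma \ref{reduction} (1), such a vector would give an isotropic line stable under $SO_{2n-1}$. It follows that $\sum\rho_i\geq2n$. For otherwise the largest eigenspaces of the $g_i$ would have a non-zero intersection. If one of the eigenvalues is not $\pm1$, this intersection is isotropic. If all of them are $\pm1$, it has dimension at least $2$ by parity, and so contains a non-zero isotropic vector.

Thus the numbers $F_i=\dim C(g_i)-n\rho_i$ satisfy $\sum F_i\leq0$. By \eqref{bounds},
\[
 F_i\geq-n\ \ (\rho_i\geq n),\qquad F_i\geq0\ \ (\rho_i<n),\qquad F_i\geq2n-6>n\ \ (2\leq\rho_i\leq n-3).
\]
If some $\rho_i$ were at most $n-3$, two others would be at least $n$. The sum of the dimensions would then be at least $4n-6+2n(n-1)>2n^2$. So every $g_i$ has $m_1\leq n+2$ and $\dim C(g_i)\geq n^2-n-2$. This implies $k=2$, and we have $m_1(g_1)+m_1(g_2)\leq2n$.

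Put
\[
 y(g)=2n^2-2\dim C(g)=\sum m_j^2-o-2n^2+2n.
\]
Then $y(g_1)+y(g_2)=0$, and we may assume $y(g_1)\geq0$. There are three possibilities for $g_1$.
\begin{itemize}
\item $m_1=n+2$. Then $n$ is even, so $n\geq8$. We have $y(g_1)\leq2n+4$, and $m_1(g_2)\leq n-2$ gives $y(g_2)\leq24-6n$. The sum is negative, so this case does not occur.
\item $m_1=n+1$. Then $m_1(g_2)\leq n-1$ gives $y(g_2)\leq6-2n$, so $y(g_1)\geq8$. This forces the columns to be $(n+1,n-1)$ with $o=2$, and $y(g_1)=2n$.
\item $m_1\leq n$. Then the columns are $(n,n)$ with $o\in\{0,2n\}$, or $(n,n-1,1)$ with $o=2$. So either $y(g_1)=2n$, or $y(g_1)=0$ and all eigenvalues of $g_1$ are $\pm1$.
\end{itemize}
If $y(g_1)=0$, the same list applies to $g_2$. All eigenvalues of both elements are then $\pm1$, against Proposition \ref{monodromy} (3). Hence $y(g_1)=2n$ and $m_1(g_1)\geq n$. So $g_2$ satisfies
\begin{equation}\label{last}
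 m_1\leq n,\qquad \sum m_j^2-o=2n^2-4n.
\end{equation}

It remains to show that \eqref{last} has no solution. Put $\tau=2n-m_1-m_2$. If $\tau\leq1$, then \eqref{last} requires $o>2n$, which is absurd.

If $\tau=2$, then \eqref{last} requires $o\in\{6,8\}$ for $(m_1,m_2)=(n,n-2)$, and $o\in\{4,6\}$ for $(m_1,m_2)=(n-1,n-1)$. But $o\geq2n-4\geq10$ if the two long columns belong to $1$ and $-1$ respectively, in either order, and $o\leq m_1-m_2+2$ otherwise.

If $\tau\geq3$, the partition $(m_j)$ is dominated by $(n,n-3,3)$. The partitions immediately below this one are $(n,n-3,2,1)$, $(n-1,n-2,3)$ and, for $n\geq8$, $(n,n-4,4)$. For these four partitions, \eqref{alt} gives $\sum m_j^2-o\leq2n^2-6n+12$. For any lower partition, either $\sum m_j^2\leq2n^2-6n+12$, or $n\geq8$ and $\sum m_j^2\leq2n^2-8n+30$. All these bounds are less than $2n^2-4n$.
\end{proof}

\section{Non-existence of unfoldings in types $E_7$ and $E_8$}\label{sec:E}

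Let $g=g_s\exp(n_0)$ be the Jordan decomposition of $g\in G$. The nilpotent element $n_0$ of $\fz(g_s)$ is induced from a rigid nilpotent element $n$ of a Levi subalgebra $\fm$ of $\fz(g_s)$. By \cite{Borho}, $n_0$ is a limit of conjugates of elements $y+n$, where $y$ is central in $\fm$. The centralizer of $y+n$ in $\fz(g_s)$ is the centralizer $\fm^n$ of $n$ in $\fm$, and it has the same dimension as $\fz(g)$. Consequently:
\begin{itemize}
\item $g$ is a limit of conjugates of elements $g_s\exp(y+n)$;
\item $\fz(g)$ is a limit of conjugates of $\fm^n$ in the Grassmannian.
\end{itemize}
We call $(\fm,n)$ a type of $g$. Up to conjugacy, $\fm$ is given by a proper subdiagram of the extended Dynkin diagram. If $g_s$ has infinite order, then $\fm$ is not semisimple.

Put $\beta(g)=(\dim\fz(g)-r)/2$. This number is the sum of the corresponding numbers for the simple factors of $\fm$. The classification of rigid nilpotent orbits (\cite[\S7.3]{CM}, \cite{dGE}) gives the following values.
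\begin{center}
\begin{tabular}{c|l||c|l}
$A_l$ & $l(l+1)/2$ & $D_8$ & $56,43,\dots$\\
$D_4$ & $12,7,4$ & $E_6$ & $36,25,16,9$\\
$D_5$ & $20,13,8$ & $E_7$ & $63,46,37,31,28,22,18,17$\\
$D_6$ & $30,21,16,14,12$ & $E_8$ & $120,91,74,64,56,52,47,\dots$\\
$D_7$ & $42,31,24,22,18,13$ & &
\end{tabular}
\end{center}
Each displayed value belongs to one orbit. The first belongs to $0$ and the second to the minimal orbit. In $E_7$, the values $37$ and $31$ belong to $2A_1$ and $(3A_1)'$. We write $[\fm,n]$ for $\fm^n$, naming $\fm$ by its root system. Thus $[E_6,0]$ is the Levi subalgebra of type $E_6$, including its center. Each root system used in this notation below determines $\fm$ up to conjugacy.

We say that subalgebras of $\g$ \emph{always meet} if arbitrary conjugates of them have a non-zero intersection. Having a non-zero intersection is a closed condition. So it is enough to check general conjugates, and the property passes to limits of conjugates. By Proposition \ref{monodromy} (2), the subalgebras $[\fm_i,n_i]$ attached to the $g_i$ do not always meet.

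\begin{lemma}\label{root}
Consider the subalgebras $\fsl(V)\subset E_6$, $\fsl(V)\subset E_7$ and $\fso(V)\subset E_8$ of types $A_5$, $A_7$ and $D_8$. In each case, a general element of $O_{\min}$ determines a decomposition $V=V_+\oplus V_-$ into halves with the following property. In the first two cases the element commutes with $\fsl(V_+)\oplus\fsl(V_-)$. In the third case the $V_\pm$ are isotropic and it commutes with $\fsl(V_+)$.
\end{lemma}

\begin{proof}
Let $H$ be the symmetric subgroup of type $A_5A_1$, $A_7$ or $D_8$. Let $\alpha$ be a root which is not a root of $H$. Then $\alpha^\vee$ has two eigenspaces $V_\pm$ of equal dimension, and the subalgebra in the statement commutes with the root subalgebra $\fsl_2(\alpha)$.

The $H$-orbit of $\alpha^\vee$ has dimension $20$, $32$ or $56$. The nilpotent cone of $\fsl_2(\alpha)$ has dimension $2$, and its projection to $\operatorname{Lie}H$ is $\C\alpha^\vee$. So the $H$-saturation of this cone has dimension $22$, $34$ or $58$, which is $\dim O_{\min}$.
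\end{proof}

\begin{lemma}\label{meet8}
In $E_8$, the subalgebra $[E_8,\min]$ always meets each of $[D_5A_1,0]$, $[D_6,\min]$ and $[A_6,0]$.
\end{lemma}

\begin{proof}
We place the three subalgebras in $\fso(V)=\bigwedge^2V$. By Lemma \ref{root}, it is enough to show that they meet $\fsl(V_+)$.

The first two contain $\bigwedge^2U$ for a subspace $U$ of dimension $10$. In the second case, $U$ is the kernel of the minimal nilpotent element on $\C^{12}$. Then $(U\cap V_+)\wedge(U\cap V_-)$ is a subspace of $\fgl(V_+)$ of dimension at least $4$, so it meets $\fsl(V_+)$.

The third subalgebra is the stabilizer of a line $\C v$ and of a complementary hyperplane $\ker\varphi$ in a subalgebra $\fgl(U)$ conjugate to $\fgl(V_+)$. For general conjugates, $\fgl(U)\cap\fgl(V_+)$ is the generic stabilizer $\fsl_2^4$ of the symmetric pair $(\fso_{16},\fgl_8)$. It lies in $\fsl(V_+)$, and $U$ is the sum of its four standard representations. Write $v=\sum v_i$ and $\varphi=\sum\varphi_i$ accordingly. In general $\varphi_i(v_i)\neq0$. The element of $\fsl_2^4$ which is $1$ on each $v_i$ and $-1$ on each $\ker\varphi_i$ stabilizes both $\C v$ and $\ker\varphi$.
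\end{proof}

\begin{proposition}
In type $E_8$, the connection $\FG$ has no unfolding.
\end{proposition}

\begin{proof}
Suppose that there is one. With $\beta_i=\beta(g_i)$, Proposition \ref{monodromy} (1) reads $\sum(120-\beta_i)=128$. For $g\neq1$, the values of $120-\beta(g)$ below $72$ are $29,46,56,57,64,68$. So there is no solution with $k\geq3$, and $\beta_1+\beta_2=112$.

By Proposition \ref{monodromy} (3), we may assume that $\fm_1$ is not semisimple. Then $\beta_1=63$ or $\beta_1\leq46$. Since $49$ is not a value of $\beta$, we get $(\beta_1,\beta_2)=(38,74)$ or $(21,91)$. The subdiagrams of rank at most $7$ do not give the value $38$. They give $21$ only for $(D_5A_1,0)$, $(D_6,\min)$ and $(A_6,0)$. These cases are excluded by Lemma \ref{meet8}.
\end{proof}

\begin{lemma}\label{meet7}
In $E_7$, each of the following collections of subalgebras always meets:
\begin{enumerate}
\item $[E_7,\min]$ and $[A_4,0]$;
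\item $[E_6,0]$ and $[D_5,0]$;
\item $[E_6,0]$, $[E_7,\min]$ and $[E_7,2A_1]$;
\item $[E_6,\min]$ and either $[D_6A_1,0]$ or $[E_7,(3A_1)']$.
\end{enumerate}
\end{lemma}

\begin{proof}
We start with a fact from linear algebra. Suppose that $V=V_+\oplus V_-=U\oplus U'$, with $\dim V_\pm=l\geq2$ and $\dim U=l+1$. Take non-zero vectors $v_\pm\in U\cap V_\pm$, and non-zero linear forms $\varphi_\pm$ vanishing on $U'+V_\mp$. The operators $v_\pm\otimes\varphi_\pm$ lie in $\fgl(U)\cap\fgl(V_\pm)$, and some non-zero combination of them has equal traces on $V_+$ and $V_-$. Thus
\begin{itemize}
\item[$(*)$] the image of $\fgl(U)$ in $\fgl(V)/\C=\fsl(V)$ meets $\fsl(V_+)\oplus\fsl(V_-)$.
\end{itemize}
Assertion (1) follows from $(*)$ with $l=4$ and Lemma \ref{root}.

For the other assertions, write $\g=\fsl_8\oplus\bigwedge^4\C^8$. A decomposition $\C^8=P\oplus Q$ with $\dim P=2$ determines the following subalgebras.
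\begin{itemize}
\item The centralizer $\fd\cong\fso(Q\oplus Q^*)$ of $\fsl(P)$, of type $D_6$. It contains $\bigwedge^4Q$ and $\bigwedge^2P\otimes\bigwedge^2Q$.
\item The centralizer $\fh=[E_6,0]$ of the element which is $3$ on $P$ and $-1$ on $Q$. It contains $P\otimes\bigwedge^3Q$.
\end{itemize}
So $\fsl_8+\fd+\fh=\g$. The map $(g,a)\mapsto(\Ad(g)\fd,\Ad(ga)\fh)$ from $G\times SL_8$ to pairs of conjugates is therefore submersive at the identity. Hence a general pair is conjugate to $(\fd,\fh')$, where $\fh'$ comes from a second decomposition $P'\oplus Q'$ in general position.

Put $U=Q\cap Q'$, so that $\dim U=4$ and $\C^8=U\oplus(P+P')$. The elements of $\fsl_8$ which preserve $U$ and are scalar on $P+P'$ form a subalgebra
\[
 \fa\cong\fgl(U),\qquad\fa\subset\fd\cap\fh'.
\]

Any two vectors of $Q\oplus Q^*$ are killed by a common non-zero element of $\fsl(U)$, because this holds for any two vectors and two covectors of $U$. So $\fa$ meets every standard $\fso_{10}\subset\fd$, which proves (2). For the same reason, $\fa$ meets $\fd^{\,n}$ for every minimal nilpotent element $n=v\wedge v'$ of $\fd$.

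Let $e_\pm$ be opposite root vectors of $\fsl(P)$, and let $b\in\C^\times$. The pair $(be_-,e_++n)$ lies in $O_{\min}\times O_{2A_1}$. Its centralizer is $\fd^{\,n}$, of dimension $48$. The orbits of these pairs have dimension $85$, and the Killing form separates the values of $b$. So their union is dense in $O_{\min}\times O_{2A_1}$, which has dimension $86$. Since $\fd^{\,n}$ and $\fh$ always meet, (3) follows.

The projection of $\fa$ to the factor $E_6$ of $\fh'$ is the image of $\fgl(U)$ in $\fsl(Q')$. By $(*)$ with $l=3$ and Lemma \ref{root}, the subalgebras $\fd$ and $[E_6,\min]$ always meet. This gives the first case of (4). The orbit $(3A_1)'$ lies in the closure of the orbit $A_2$, which is induced from the zero orbit of the Levi subalgebra of type $D_6$. So $[E_7,(3A_1)']$ contains a limit of conjugates of $\fd$, and the second case follows.
\end{proof}

The next proposition completes the proof of Theorem \ref{main}.

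\begin{proposition}
In type $E_7$, the connection $\FG$ has no unfolding.
\end{proposition}

\begin{proof}
Let $\nabla$ be an unfolding. Then $\sum(63-\beta_i)=70$. The proper subdiagrams of the extended diagram are contained in $E_7$, $D_6A_1$, $A_7$, $A_5A_2$ or $A_3A_3A_1$. By the table, the values of $\beta$ between $26$ and $62$ are $46,37,36,31,30,28$. The value $28$ occurs only for semisimple $\fm$, and the value $19$ does not occur. The types we need are
\begin{gather*}
 46:(E_7,\min),\qquad 37:(E_7,2A_1),\qquad 36:(E_6,0),\\
 31:(D_6A_1,0)\text{ or }(E_7,(3A_1)'),\qquad 25:(E_6,\min),\\
 20:(D_5,0),\qquad 10:(A_4,0)\text{ or }(A_3A_2A_1,0).
\end{gather*}
Proposition \ref{monodromy} (3) excludes $(\beta_i)=(28,28)$. Up to order, the remaining solutions are
\[
 (46,37,36),\qquad(36,20),\qquad(31,25),\qquad(46,10).
\]
Lemma \ref{meet7} leaves only one case, in which $g_1$ has type $(E_7,\min)$ and $g_2$ has type $(A_3A_2A_1,0)$.

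Let $V$ be the representation of dimension $56$. Under $SL_4\times SL_4\times SL_2$ we have
\[
 V=(4,4,1)\oplus(4^*,4^*,1)\oplus(6,1,2)\oplus(1,6,2).
\]
So a lift of $g_1$ to the simply connected group has an eigenspace of dimension $44$ with eigenvalue $1$ or $-1$.

The Levi subgroup of type $A_3A_2A_1$ is obtained by replacing the second factor $SL_4$ by $GL_3$. It acts irreducibly on the symplectic space $(6,1,2)$, so its center acts there by $\pm1$. The element $g_2$ is a limit of conjugates of central elements of this subgroup. Hence a lift of $g_2$ has an eigenspace of dimension at least $12$ with eigenvalue $1$ or $-1$.

At all other finite points the monodromy of $\nabla^V$ is $\pm1$. So there is a polynomial $q\in K[z]$ with non-zero reduction such that $M=\nabla^V\otimes(d+dq/2q)$ satisfies
\[
 \sum_{x\neq\infty}a_x(M)\leq12+44=56.
\]

On the other hand, $N+E$ is conjugate to an eigenvector of a Coxeter element whose eigenvalue is a primitive $18$th root of unity \cite{Kostant1}. A weight which vanishes on this eigenline also vanishes on its six Galois conjugates. Such weights lie on one line, so at most two weights of $V$ vanish on $N+E$.

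Thus the reduction $M_0$ has a part of slope $1/18$ and of rank at least $54$ at $z=0$. It follows that $a_0(M_0)\geq3+54=57$, which contradicts Lemma \ref{reduction} (3).
\end{proof}

\section*{Appendix}

We give the data for Proposition \ref{pencil} in type $D_6$. Write $x=(x_1,\dots,x_6)$ and
\[
 Q(v)=\prod_i(v-x_i^2)=v^6+b_1v^5+\dots+b_5v+b_6.
\]
As basic invariants we take $b_1,\dots,b_4$, the product $x_1\cdots x_6$, and $p_r=b_5$. The element $X(z)$ then corresponds to the polynomial $Q(v)+zv$, and it is regular semisimple if this polynomial has no multiple root.

Suppose $b_6\neq0$. We have
\[
 \partial b_l/\partial x_i=-2x_i(x_i^{2l-2}+b_1x_i^{2l-4}+\dots+b_{l-1}),
\]
and $b_1,\dots,b_4$ and $x_1\cdots x_6$ are constant along $X(z)$. So a choice of $c$ with $c_r\neq0$ is the same as a choice of a polynomial $T(v)$ of degree $5$, in the following sense. If $X(z)$ is conjugate to a regular element $(x_i')\in\ft$, then $\xi(z)$ is conjugate to $(T(x_i'^2)/x_i')$.

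Put $y=v+4$ and
\[
 A=y^3-5y^2+4y+8,\qquad B=y^3-4y^2+8,\qquad Q=AB,\qquad T=(y^2-2y-2)A.
\]
Then $b_6=64$. Modulo $3$ we have $Q\equiv y^6+2y+1$ and $Q-4v\equiv y^6+y+2$, so neither polynomial has a multiple root. From $(y^2-2y-2)^2=yB+4$ and $B-A=yv$ we get
\[
 T\equiv0\pmod A,\qquad T^2\equiv-32v\pmod B,\qquad T^2-16v=(Q-4v)(yA+4).
\]

Hence $\xi(0)$ has three coordinates equal to $0$ and three equal to $\pm\sqrt{-32}$. Its centralizer is $\fso_6\oplus\fgl_3$, and its orbit has dimension $42$. All coordinates of $\xi(-4)$ are $\pm4$. Its centralizer is $\fgl_6$, and its orbit has dimension $30$. Since $42+30=\dim\g+r$, Proposition \ref{pencil} applies with $u=-4$.

\end{document}
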